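\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{extension}{Extension lemma}

\theoremstyle{definition}
\newtheorem*{alg}{Algorithm}

\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fail}{\operatorname{fail}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[What the selector needs to know]{What the selector needs to know in the secretary problem on a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the secretary problem on a poset whose structure is hidden from the selector. If she is told that there are at least $k$ maximal elements, we show that the best guarantee on her probability of failure is $(2+o(1))/\log k$. The answer is the same if she is told their number to within a factor of $1+\delta$, although the exact number is known to reduce the probability of failure to $O((\log k)^2/k)$. If she is told only the size of the poset, then no algorithm succeeds with probability tending to $1$ as the number of maximal elements grows.

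Our method also extends the $\frac1e$ theorem of Freij and W\"astlund to all monotone functions of the rank: every rule for the classical problem can be run on an unknown poset with no loss in expected pay-off. In particular, there is a universal algorithm with expected rank less than $3.87$. We deduce as well that the $\frac1e$ guarantee for the secretary problem on a linear matroid holds when the elements are only partially ordered.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In the classical secretary problem, $n$ totally ordered candidates are presented to a selector in a random order. She must accept or reject each one on the spot, knowing only how it compares with its predecessors, and she succeeds if she accepts the best of all. She can do so with probability at least $\frac1e$, and this constant cannot be improved; see Ferguson~\cite{Fer} for the history. Other objectives have been studied for almost as long. Gusein-Zade~\cite{GZ} asked for one of the best few candidates, and Chow, Moriguti, Robbins and Samuels~\cite{CMRS} showed that the least possible expected rank increases with $n$ to a limit of about $3.8695$.

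When the candidates are only partially ordered, the selector sees the poset induced by those who have arrived, and her usual aim is to accept a maximal element. Optimal rules have been found for some particular posets, such as the complete binary tree~\cite{Mor}. Preater~\cite{Pre} discovered that she need not know the poset at all: there is a \emph{universal} algorithm, depending only on $n$, that always succeeds with probability at least $\frac18$. This bound was raised to $\frac14$ by Georgiou, Kuchta, Morayne and Niemiec~\cite{GKMN}, and slightly further for large posets by Kozik~\cite{Koz}. Garrod and Morris~\cite{GM} reached $\frac1e$ with an algorithm that is also told the number of maximal elements, and Freij and W\"astlund~\cite{FW} reached it with a universal one.

A poset with many maximal elements ought to be easier. For posets with $k \ge 2$ maximal elements and width $k$, Garrod and Morris~\cite{GM} obtained the sharp bound $k^{-1/(k-1)}$ on the probability of success, and they conjectured that the condition on the width can be dropped. Kumar, Lattanzi, Vassilvitskii and Vattani~\cite{KLVV} gave an algorithm that fails with probability $O((\log k)^2/k)$ on every poset with $k$ maximal elements. Both algorithms are given the exact value of $k$, as is the selector in that conjecture, which we shall not discuss further.

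In this paper, we answer two questions raised by these results. The number of maximal elements is not needed in order to reach $\frac1e$; how much must be known about it in order to do better? And is the total order the hardest poset only for the problem of optimal choice, or for the other classical objectives too?

For the first question, let $f(k,K)$ be the infimum, over all algorithms, of the worst-case probability of failure on posets with at least $k$ and at most $K$ maximal elements. The algorithm may depend on $k$, $K$ and the size of the poset. Our main theorem is as follows.

\begin{theorem} \label{thm:main}
Let $\delta > 0$ be fixed. Then, as $k \to \infty$,
\[
f(k,\infty) = \frac{2+o(1)}{\log k} \qquad \text{and} \qquad f\big(k,(1+\delta)k\big) = \frac{2+o(1)}{\log k}.
\]
\end{theorem}

Thus a lower bound on the number of maximal elements is enough for the probability of success to tend to $1$. On the other hand, an estimate to within one per cent is asymptotically worth no more than a lower bound, and is very much worse than the exact value. Some information is indispensable.

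\begin{theorem} \label{thm:universal}
For every universal algorithm there is an $\epsilon > 0$, and there are posets with arbitrarily many maximal elements, on which the algorithm fails with probability at least $\epsilon$.
\end{theorem}

For the second question, define the \emph{rank} of an element of a poset to be one more than the number of elements above it. In the classical problem all that the selector sees is the sequence of \emph{relative ranks}, the $t$th of which is the rank of the $t$th candidate among the first $t$. We show that she can manufacture such a sequence from any poset.

\begin{theorem} \label{thm:ranks}
There is a randomized procedure that assigns a number $Y_t \in \{1,\ldots,t\}$ to the $t$th element when it arrives, and has the following properties on every poset $P$.
\begin{enumerate}[(i)]
\item The $Y_t$ are independent and uniformly distributed.
\item Given $Y_1,\ldots,Y_t$, the rank in $P$ of the $t$th element is stochastically at most the rank of the $t$th element of a total order of size $|P|$, given that its first $t$ relative ranks are $Y_1,\ldots,Y_t$.
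\end{enumerate}
\end{theorem}

Take any classical rule, with one choice or several, and suppose that its pay-off is the sum over the accepted elements of a non-increasing function of their ranks. Applied to the $Y_t$, the rule has at least as large an expected pay-off on $P$ as on the total order. So in every such problem, and for every $n$, the total order is the hardest poset and a single algorithm attains its value on all posets. The theorem of Freij and W\"astlund is the case in which only rank $1$ is rewarded. The rule of~\cite{CMRS} gives a universal algorithm with expected rank less than $3.87$.

The same method applies when the accepted elements must be linearly independent. This is the linear case of the matroid secretary problem of Babaioff, Immorlica and Kleinberg~\cite{BIK}. Given a total order on a set of vectors, its \emph{greedy basis} consists of the vectors that are not in the span of those above them.

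\begin{theorem} \label{thm:matroid}
Suppose that each element of an unknown poset $P$ carries a vector over a given finite field, which is revealed when the element arrives. There is an algorithm, depending only on $|P|$ and the field, that accepts a linearly independent set and has the following property. For some random linear extension of $P$, with greedy basis $B$, every $x \in P$ is accepted with probability at least $\frac1e \Prob(x \in B)$.
\end{theorem}

In dimension one this is again the theorem of Freij and W\"astlund. For total orders it was proved recently by B\'erczi, Dughmi, Livanos, Soto and Verdugo~\cite{BDLSV}, whose main lemma we shall use, and independently (for a matroid known in advance) by Abdi, Banihashem, Hajiaghayi and Mittal~\cite{ABHM}. For total orders it is now known for all matroids~\cite{ABHHMS}. That proof works with one fixed order throughout, which we cannot do, and we have to leave the common generalization open.

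\begin{conjecture}
The conclusion of Theorem~\ref{thm:matroid} holds for every matroid.
\end{conjecture}

Our algorithms owe three ideas to Freij and W\"astlund~\cite{FW}: giving the elements random weights, exposing the arrivals backwards to obtain independence, and letting the weights play the part of arrival times in the analysis. They use the weights to single out one maximal element, whereas we use them to rank the whole poset. It would be simplest to rank by a random linear extension that is consistent under taking subposets, but no such thing exists, by a theorem of Kechris and Soki\'c~\cite{KS} (see~\cite{AKL} for the connection). We prove a one-sided substitute instead. We remark that time-dependent thresholds like ours were used by Cristi, Kong and Zhang~\cite{CKZ} for random points in $\mathbb{R}^d$ with independent or Gaussian co-ordinates. There the optimal probability of failure is asymptotic to $2/(M\log M)$, where $M$ is the expected number of maximal elements.

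The rest of the paper is arranged as follows. Section~\ref{sec:formal} sets out the model. In Section~\ref{sec:lower}, we shall define the ranking and prove our lower bounds on the probability of success, together with Theorems~\ref{thm:ranks} and~\ref{thm:matroid}. In Section~\ref{sec:upper}, we shall construct posets on which no algorithm does asymptotically better, and so complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:universal}.

\section{Formal model and notation} \label{sec:formal}

All posets are finite, logarithms are natural, $[n] = \{1,\ldots,n\}$ and $x^+ = \max\{x,0\}$. For a poset $(P,\prec)$, we write $\max(P)$ for its set of maximal elements, $\rk(x)$ for the rank of $x$, and
\[
D(x) = \{y \in P : y \preceq x\}.
\]
A set $U \subset P$ is an \emph{up-set} if $x \in U$ and $x \prec y$ imply that $y \in U$. Subsets of $P$ carry the induced order. We write $Q + Q'$ for the disjoint union of two posets, with no comparisons between them.

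Let $|P| = n$, let $\pi : [n] \to P$ be a uniformly random bijection, and put $S_t = \{\pi(1),\ldots,\pi(t)\}$. At time $t$ the selector sees the poset on $[t]$ in which $i$ is below $j$ if and only if $\pi(i) \prec \pi(j)$. An \emph{algorithm} specifies, for each $n$, a randomized rule for deciding from this information whether to accept $\pi(t)$. Except in Theorems~\ref{thm:ranks} and~\ref{thm:matroid}, it accepts at most one element, and it \emph{fails} unless it accepts an element of $\max(P)$.

In Section~\ref{sec:upper} we shall use a more generous game, played in rounds. Fix numbers $0 = u_0 < u_1 < \ldots < u_m = 1$. A \emph{dated poset} is a poset in which each element has a \emph{date} in $[m]$, and isomorphisms of dated posets are required to preserve dates. If $O$ is a dated poset, then $O_r$ denotes the set of its elements of date at most $r$. In the game on a poset $Q$, each element independently receives the date $r$ with probability $u_r - u_{r-1}$, which produces a dated poset $O$. In round $r$ the selector sees $O_r$ and, if she has accepted nothing so far, may accept any one element of date $r$.

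We describe a \emph{strategy} for this game by the probabilities $\alpha_r(O_r,x)$ that $x$ is accepted in round $r$. These vanish unless $x$ has date $r$, depend only on the isomorphism type of the pair $(O_r,x)$, and have sum at most $1$ over all $r$ and $x$. We write
\[
a_r(O_r) = \sum_x \alpha_r(O_r,x) \qquad \text{and} \qquad b_r(O_r) = 1 - \sum_{j=1}^r a_j(O_j)
\]
for the probabilities of accepting something in round $r$ and of having accepted nothing by the end of that round. The strategy fails with probability
\[
1 - \Exp \sum_{r=1}^m \sum_{x \in \max(Q)} \alpha_r(O_r,x).
\]
If $Q$ is itself random, then the expectation is also over $Q$.

\section{Lower bounds} \label{sec:lower}

Suppose that the elements of a poset have distinct real \emph{weights}. For $x \neq y$, we say that $x$ \emph{outranks} $y$ if the lightest element of the symmetric difference $D(x) \,\triangle\, D(y)$ belongs to $D(x)$. This compares the distinct sets $D(x)$ lexicographically, so it is a total order, which we call the \emph{ranking} of the poset.

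Throughout this section, the selector gives each element an independent uniform weight from $[0,1]$ when it arrives. The ranking of a subset $S$ is always computed inside $S$, so she knows the ranking of $S_t$ at time $t$. It need not agree with the ranking of $P$, or with that of $S_{t-1}$.

\begin{alg}
Given $n \geq k$, set $\theta_n = 1$ and, for $t = n,\ldots,1$,
\begin{equation} \label{eq:theta}
\theta_{t-1} = \theta_t - \frac1t \sum_{i=1}^{\min\{k,t\}} \Big( \theta_t - \frac{i(n-t)}{n} \Big)^+.
\end{equation}
At time $t$, list the maximal elements of $S_t$ and then its other elements, each group in the order of the ranking of $S_t$, highest first. Let $i$ be the position of $\pi(t)$ in this list. Accept $\pi(t)$ and stop if $i \leq k$ and $i(n-t)/n < \theta_t$.
\end{alg}

We begin with three simple properties of the ranking.

\begin{lemma} \label{lem:ranking}
Let $P$ be a poset with distinct weights.
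\begin{enumerate}[(i)]
\item If $y \prec x$ then $x$ outranks $y$.
\item If $S$ consists of the $s$ lightest elements of $P$, then the ranking of $S$ is the restriction of the ranking of $P$.
\item If $x$ outranks $y$ and $z \notin D(y)$, then $x$ still outranks $y$ after the weight of $z$ is decreased.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $D(y) \subset D(x)$. For (ii), let $x$ and $y$ be distinct elements of $S$. The set $D(x) \,\triangle\, D(y)$ contains at least one of them, so its lightest element is in $S$ and decides the comparison in $S$ as well as in $P$. For (iii), observe that $z$ lies either in $D(x) \setminus D(y)$ or outside $D(x) \,\triangle\, D(y)$.
\end{proof}

The next lemma will show that highly ranked elements tend to be light.

\begin{lemma} \label{lem:monotone}
Let $S$ be the set of the $s$ lightest elements of $P$, and fix $U \subset P$. Let $Z$ be an event of positive probability that depends only on the order of the weights, and is preserved when the weight of any element of $U$ is decreased. Then the distribution of $|U \cap S|$ given $Z$ stochastically dominates its unconditional distribution.
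\end{lemma}

\begin{proof}
It suffices to show that $\Prob(Z \mid |U \cap S| = j)$ is non-decreasing in $j$, over the possible values of $j$. List $P$ by increasing weight, and condition on the orders within $U$ and within $P \setminus U$. The list is then determined by the set $I \subset [n]$ of positions occupied by $U$, which is uniform among sets of size $|U|$.

Suppose that $I$ is uniform subject to $|I \cap [s]| = j$. Form $I'$ by replacing a uniformly chosen element of $I \setminus [s]$ with a uniformly chosen element of $[s] \setminus I$. By symmetry, $I'$ is uniform subject to $|I' \cap [s]| = j+1$. For each $i$, the $i$th smallest element of $I'$ is at most that of $I$. The new list can therefore be reached from the old one by moving elements of $U$ earlier, one at a time, and this preserves $Z$.
\end{proof}

We can now compare the ranking of a random sample with the poset from which it was drawn. When the elements carry vectors, we write $B(S)$ for the greedy basis of the ranking of $S$.

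\begin{lemma} \label{lem:sample}
Let $S$ be a uniformly random subset of $P$ of size $s$, independent of the weights, and let $1 \leq i \leq s$.
\begin{enumerate}[(i)]
\item Let $x$ be the $i$th element in the ranking of $S$. Then $\rk(x)$ is stochastically at most the $i$th smallest element of a uniformly random subset of $[n]$ of size $s$.
\item Suppose that $|\max(P)| \geq i$. With probability at least $1 - i(n-s)/n$, the set $S$ has at least $i$ maximal elements and the $i$ highest ranked of them belong to $\max(P)$.
\item If the elements carry vectors, then $\Prob(x \in B(S) \mid x \in S) \geq \Prob(x \in B(P))$ for every $x \in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$, ordered by weight, is a uniformly random sequence of $s$ distinct elements. The same is true of the set of the $s$ lightest elements of $P$, so we may take $S$ to be that set instead. By Lemma~\ref{lem:ranking}(ii), the rankings of $S$ and $P$ now agree.

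(i) Fix $j \in [n]$, and condition on the set $U$ of the first $j$ elements in the ranking of $P$. This is an up-set by Lemma~\ref{lem:ranking}(i). Hence no element of $U$ lies in $D(y)$ for any $y \notin U$, and by Lemma~\ref{lem:ranking}(iii) the event on which we have conditioned satisfies the hypothesis of Lemma~\ref{lem:monotone}. So $|U \cap S| \geq i$ with at least the probability that a random $s$-subset of $[n]$ has $i$ or more elements in $[j]$. When this happens $x \in U$, and therefore $\rk(x) \leq j$.

(ii) Condition on the set $U$ of the $i$ highest ranked elements of $\max(P)$. No element of $U$ lies in $D(y)$ for any $y \in \max(P) \setminus U$, so Lemma~\ref{lem:monotone} applies again. With the union bound, it shows that $U \subset S$ with probability at least $1 - i(n-s)/n$. In that case, any element of $\max(S) \setminus U$ is below or equal to an element of $\max(P) \setminus U$, and so is outranked by all of $U$.

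(iii) If $x$ outranks $y$ then $x \notin D(y)$, so decreasing the weight of $x$ can only shrink the set of elements that outrank $x$. It therefore preserves the event $x \in B(P)$, and Lemma~\ref{lem:monotone} with $U = \{x\}$ gives
\[
\Prob(x \in B(P) \cap S) \geq \frac{s}{n} \, \Prob(x \in B(P)).
\]
Finally, $B(P) \cap S \subset B(S)$, since the rankings agree.
\end{proof}

The following lemma is proved in the same way as the independence lemma of~\cite{FW}.

\begin{lemma} \label{lem:independence}
Suppose that every $S \subset P$ is assigned a listing of its elements, determined by the weighted poset $S$. Let $Y_t$ be the position of $\pi(t)$ in the listing of $S_t$. Then, given $S_t$ and the weights, $Y_1,\ldots,Y_t$ are independent and each $Y_j$ is uniform on $[j]$.
\end{lemma}

\begin{proof}
Reveal $\pi(t),\pi(t-1),\ldots,\pi(1)$ in turn. Just before $\pi(j)$ is revealed we know $S_j$ and its listing, and $\pi(j)$ is uniform on $S_j$.
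\end{proof}

We are now ready to analyse the algorithm.

\begin{theorem} \label{thm:algorithm}
Let $k \geq 8$. On every poset with at least $k$ maximal elements, the algorithm above fails with probability at most
\[
\frac{2 + 1/\log k}{\log k - \log(3\log k)}.
\]
\end{theorem}

\begin{proof}
Let $Y_t$ be the position of $\pi(t)$ in the algorithm's list. By Lemma~\ref{lem:independence}, the sequence $Y_1,\ldots,Y_t$ is independent of $S_t$ and the weights. So, by Lemma~\ref{lem:sample}(ii), if we condition on this sequence and $Y_t \leq k$, then $\pi(t) \notin \max(P)$ with probability at most $Y_t(n-t)/n$. Charge the algorithm this amount if it stops at time $t$, and charge it $1$ if it never stops. The probability of failure is at most the expected charge. Since the $Y_t$ are independent and uniform, backward induction using~\eqref{eq:theta} shows that the expected charge is $\theta_0$.

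We have $0 \leq \theta_0 \leq \ldots \leq \theta_n = 1$, and we may assume that $\theta_0 > 0$. Consider a time $t$ for which $j = n-t$ satisfies
\begin{equation} \label{eq:range}
\frac{2n}{k} \leq j \leq \frac{n}{\log k}.
\end{equation}
Then $t \geq n/2$, so $\theta_t n/j \leq k/2 \leq \min\{k,t\}$, and the sum in~\eqref{eq:theta} may be extended over all $i \geq 1$. As $\sum_{i \geq 1}(z-i)^+ \geq z(z-1)/2$ for every real $z \geq 0$, we obtain
\[
\theta_t - \theta_{t-1} \geq \frac{\theta_t^2}{2j} - \frac{\theta_t}{2n},
\qquad \text{and hence} \qquad
\frac{1}{\theta_{t-1}} - \frac{1}{\theta_t} \geq \frac{1}{2j} - \frac{1}{2n\theta_0}.
\]
Now sum over the integers $j$ satisfying~\eqref{eq:range}. There are at most $n/\log k$ of them, and the least is at most $3n/k$, so
\[
\frac{1}{\theta_0} \geq \frac12 \log\Big(\frac{k}{3\log k}\Big) - \frac{1}{2\theta_0 \log k}.
\]
Rearranging gives the result.
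\end{proof}

Using the ranking itself as the list gives Theorem~\ref{thm:ranks}.

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
Let $Y_t$ be the position of $\pi(t)$ in the ranking of $S_t$. Lemma~\ref{lem:independence} gives (i), and shows that conditioning on $Y_1,\ldots,Y_t$ does not alter the joint distribution of $S_t$ and the weights. If $Y_t = i$, then $\pi(t)$ is the $i$th element in the ranking of $S_t$. In a total order, its rank would be distributed as the $i$th smallest element of a uniformly random $t$-subset of $[n]$. So (ii) follows from Lemma~\ref{lem:sample}(i).
\end{proof}

For Theorem~\ref{thm:matroid} we need the following result of B\'erczi, Dughmi, Livanos, Soto and Verdugo~\cite[Section 2]{BDLSV}. Call a random subspace $V$ \emph{$\beta$-thin} if $\Exp \dim(V \cap L) \leq \beta \dim L$ for every subspace $L$.

\begin{extension}
Let $S$ be a family of $t > s \geq 1$ vectors over a finite field, and let $B$ be a maximal independent subfamily. For each $x \in S$, let $V_x$ be a $(1 - \frac{s}{t-1})$-thin random subspace of the span of $S \setminus \{x\}$. Then there are numbers $p(x,V) \in [0,1]$, which vanish unless $x \in B$ and $x \notin V$, with the following properties.
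\begin{enumerate}[(i)]
\item $\Exp\, p(x,V_x) = \frac{s}{t-1}$ for every $x \in B$.
\item If we choose $x \in S$ uniformly, and add it to $V_x$ with probability $p(x,V_x)$, then the resulting subspace is $(1 - \frac{s}{t})$-thin.
\end{enumerate}
\end{extension}

In~\cite{BDLSV}, $B$ is the greedy basis of $S$ for a given total order. The lemma concerns only one set $S$, and every maximal independent subfamily is the greedy basis for some order, so this is no restriction.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The case $n = 1$ is trivial. For $n \geq 2$, choose $s \geq 1$ as in the classical problem, so that $\frac{s}{n}\sum_{t=s+1}^{n} \frac{1}{t-1} \geq \frac1e$. Condition on the weights. We define a random subspace $V(S)$ for every $S \subset P$ with $|S| \geq s$, by induction on $|S|$. If $|S| = s$ then $V(S) = \{0\}$. If $|S| > s$, apply the extension lemma with $B = B(S)$ and $V_x = V(S \setminus \{x\})$. Choose the numbers $p_S(x,V)$ by a fixed rule that uses only the vectors, comparisons and weights in $S$, and let $V(S)$ be the subspace in (ii).

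The algorithm rejects the first $s$ elements. After that it accepts $\pi(t)$ with probability $p_{S_t}(\pi(t),V)$, where $V$ is the span of the elements already accepted. The accepted set is independent and, by induction, its span at time $t$ is distributed as $V(S_t)$, given $S_t$ and the weights. By (i) and Lemma~\ref{lem:sample}(iii), an element $x$ is accepted with probability
\[
\sum_{t=s+1}^n \frac1n \cdot \frac{s}{t-1} \cdot \Prob\big(x \in B(S_t) \mid \pi(t) = x\big) \geq \frac1e \, \Prob(x \in B(P)).
\]
The ranking of $P$ is a linear extension, so this proves the theorem.
\end{proof}

\section{Upper bound} \label{sec:upper}

In this section, we show that Theorem~\ref{thm:algorithm} is asymptotically best possible. Both this and Theorem~\ref{thm:universal} will follow from a single statement.

\begin{theorem} \label{thm:dichotomy}
For every $0 < \delta < 1$ there exist $c > 0$ and $k_0$ such that, for all integers $k' \geq k \geq k_0$, every algorithm does at least one of the following.
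\begin{enumerate}[(i)]
\item It fails with probability at least $c$ on some poset with between $k$ and $k + \delta k$ maximal elements.
\item It fails with probability at least $(2-\delta)/\log k$ on some poset with between $k'$ and $k' + \delta k$ maximal elements.
\end{enumerate}
\end{theorem}

Here is an informal outline. We should like Lemma~\ref{lem:sample}(ii) to be sharp. So, whenever a maximal element has yet to arrive, its place in the selector's list and all later places should be filled by elements below it, and nothing should indicate where these impostors begin. When a proportion $\epsilon$ of the poset is still to come, the $i$th entry of the list is then an impostor with probability about $i\epsilon$. The least probability of failure $\phi$ from that time onwards satisfies
\[
\frac{d\phi}{d\epsilon} \approx -\sum_{i \geq 1} (\phi - i\epsilon)^+ \approx -\frac{\phi^2}{2\epsilon}.
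\]
If $\phi$ is bounded away from zero when $\epsilon \approx 1/k$, this gives $1/\phi \approx \frac12 \log k$ at the start of the process.

There are three obstacles. First, an impostor has fewer elements below it than the element it replaces; we conceal this by starting each of our nested structures at a random depth. Second, the genuine maximal elements further down the list are still present; we hide them among a great many copies of themselves. Third, the selector could wait for an element that covers all these copies and accept it; we add a gadget that makes this unsafe. The gadget is the only reason why the number of maximal elements has to be uncertain.

Our first lemma allows us to work with the game in rounds, in which the size of the poset is not announced. For a non-empty poset $Q$ and $n \geq |Q|$, let $Q^{(n)}$ be obtained by adding an antichain of $n - |Q|$ \emph{dummy} elements below all the elements of $Q$. Note that $\max(Q^{(n)}) = \max(Q)$.

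\begin{lemma} \label{lem:rounds}
Given an algorithm, numbers $u_0,\ldots,u_m$, an integer $N$ and $\eta > 0$, there exist $n \geq N$ and a strategy with the following property. For every non-empty poset $Q$ with $|Q| \leq N$, the probability that the strategy fails on $Q$ exceeds the probability that the algorithm fails on $Q^{(n)}$ by at most $\eta$.
\end{lemma}

\begin{proof}
Take $n \geq \max\{N, N^2/\eta\}$. In round $r$, give each element of date $r$ an independent uniform time $\tau \in (u_{r-1},u_r]$, and treat these elements in order of time. To treat an element, present it to the algorithm in position $\lceil n\tau \rceil$, having first presented dummies in all unused earlier positions, and accept it if the algorithm does. Give up if that position has already been used, or if the algorithm accepts a dummy.

The positions are independent and uniform on $[n]$, so they are distinct with probability at least $1 - N^2/n$. Given that they are, the algorithm sees $Q^{(n)}$ in a uniformly random order, and the strategy succeeds whenever the algorithm does.
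\end{proof}

We now fix the parameters. Let $0 < \delta < 1$, choose $\lambda \geq 2$ with $e^{-3\lambda} \leq \delta/8$, and let $k$ be large in terms of $\delta$ and $\lambda$. Set
\[
h = \lfloor \delta k/3 \rfloor, \qquad R = \lceil (\log k)^2 \rceil, \qquad p = R+1, \qquad m = R+3.
\]
For $r \geq 1$ let $u_r = e^{-\epsilon_r}$, where $\epsilon_1,\ldots,\epsilon_R$ is the geometric progression from $\epsilon_1 = \log 2$ to $\epsilon_R = 3\lambda/h$, and
\[
\epsilon_p = 2\lambda/h, \qquad \epsilon_{p+1} = \lambda/h, \qquad \epsilon_m = 0.
\]
Finally, let $\eta > 0$, which will be chosen last, and put $H = \lceil h/\eta \rceil$. We write $A \lesssim B$ if $A \leq B + O(\eta)$, and $A \approx B$ if $|A - B| = O(\eta)$. The implied constants may depend on $\delta$ and $k$, but not on $k'$ or on the strategy.

The next lemma provides the copies among which elements will be hidden.

\begin{lemma} \label{lem:screen}
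For every $N$ there is a random poset $W$, of bounded size, with the following properties when it is dated at random. Let $r \in [m]$, and let $C$ and $C'$ be fixed dated posets with all dates at most $r$ and with $|C| \leq N$.
\begin{enumerate}[(i)]
\item The isomorphism types of $W_r + C$ and $W_r$ are within $\eta$ in total variation distance.
\item For every strategy, $\Exp \sum_{x \in C} \alpha_r(C' + W_r + C, x) \leq \eta$.
\end{enumerate}
\end{lemma}

We call such a $W$ an \emph{$N$-screen}.

\begin{proof}
Let $W$ be the disjoint union of $M$ independent parts, each uniformly distributed over the isomorphism types of posets with at most $N$ elements, including the empty poset. When a part is dated and restricted to dates at most $r$, it is isomorphic to $C$ with some probability $p_C \geq p_0$. Here $p_0 > 0$ can be chosen independently of $M$, $r$ and $C$.

Compare the multiset consisting of $C$ and $M$ independent parts with the multiset of $M+1$ independent parts. The density of the first with respect to the second is $\nu/((M+1)p_C)$, where $\nu$ is the multiplicity of $C$. Under the second distribution $\nu$ is binomial with mean $(M+1)p_C$, so by the Cauchy--Schwarz inequality the distance between the two is at most $\frac12((M+1)p_0)^{-1/2}$. Applying this both to $C$ and to the empty poset proves (i), if $M$ is large.

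If $\nu'$ of the parts of $W_r$ are isomorphic to $C$, then by symmetry the sum in (ii) is at most $1/(\nu'+1)$. The expectation of this is at most $1/((M+1)p_0)$, which proves (ii) for large $M$.
\end{proof}

We can now build the posets. An \emph{address} is a sequence $c \in [2H]^i$ with $0 \leq i \leq h$, and it is \emph{full} if $i = h$. We write $c^j$ for the initial segment of $c$ of length $j$. The following ingredients are all independent.

For each address $c$ that is not full, let $\sigma(c)$ be uniform on $[H]$. For each full address $\ell$, taken in lexicographic order, we define a screen $W_\ell$ and a \emph{gadget} $\Gamma_\ell$, both of bounded size. Let
\[
N_\ell = k' + h(2H)^h + \sum_{\ell' < \ell} \big( \max|W_{\ell'}| + \max|\Gamma_{\ell'}| \big),
\]
where $\max|\cdot|$ is the largest possible size, and let $W_\ell$ be an $N_\ell$-screen. A \emph{cap} is a point placed above its own independent $(N_\ell + \max|W_\ell|)$-screen, and a \emph{lid} is a point placed above $h$ caps and their screens. The gadget $\Gamma_\ell$ has one of two types, each with probability $\frac12$.
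\begin{itemize}
\item In type I, it is the disjoint union of $h$ lids and $h$ further caps, with everything below them. These further caps are called \emph{free}.
\item In type II, it is the disjoint union of $h+1$ lids, with everything below them.
\end{itemize}
Thus deleting one lid turns type II into type I.

For an address $c$, let $e(c)$ be the full address obtained by repeatedly appending the value of $\sigma$ at the current address. If $c = (c_1,\ldots,c_i)$ is non-empty and $c_i < 2H$, let $\hat c = (c_1,\ldots,c_{i-1},c_i+1)$. We define posets $F(c)$ and $T(c)$ by the following recursion.
\begin{itemize}
\item If $c$ is full then $F(c) = \Gamma_c$. Otherwise $F(c) = T(c') + F(c')$, where $c' = (c,\sigma(c))$.
\item If $c$ is non-empty, then $T(c)$ consists of a point $v(c)$, called a \emph{node}, placed above
\[
T(\hat c) + F(\hat c) + W_{e(\hat c)}.
\]
If $c_i = 2H$, then $T(c)$ consists of the node $v(c)$ alone.
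\end{itemize}
The recursion terminates, since each step lengthens the address or increases its last entry. For $q \in \{k,k'\}$, let
\[
Q_q = F(\emptyset) + (q \text{ isolated points}).
\]
No node, gadget or screen $W_\ell$ is used twice in $Q_q$. Its maximal elements are the $h$ nodes $v(e(\emptyset)^i)$, the lids and free caps of $\Gamma_{e(\emptyset)}$, and the $q$ isolated points. Hence
\begin{equation} \label{eq:count}
|\max(Q_q)| \in \{q + 2h + 1, \; q + 3h\} \subset [q, q + \delta k].
\end{equation}

It is convenient to generate the dates independently of $\sigma$. If $v(c)$ occurs in $Q_q$, then each $c_j - \sigma(c^{j-1})$ is non-negative, and we call the sequence of these differences the \emph{relative address} of $v(c)$, and of $\Gamma_c$ if $c$ is full. Distinct nodes have distinct relative addresses. We may therefore attach an independent date to every sequence of between $1$ and $h$ non-negative integers, and give each node the date of its relative address. In the same way, we attach to every such sequence of length $h$ a gadget type and dates for the lids and caps. The screens, with their dates, remain indexed by addresses. Write $O$ for the resulting dated poset.

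Fix a round $r$. Define the \emph{path} $g(r) = (g_1,\ldots,g_h)$ by letting $g_i$ be the least integer $j \geq 0$ such that $(g_1,\ldots,g_{i-1},j)$ has date at most $r$. The $g_i$ are independent geometric random variables with mean $(1-u_r)/u_r \leq 1$. The sequences $(g_1,\ldots,g_{i-1},j)$ with $j < g_i$ are \emph{skipped}, and a sequence is \emph{passed} if it is, or begins with, a skipped sequence. Set
\[
J_r = \min\{i : g_i > 0\} \qquad \text{and} \qquad X_r = \min\{i : (g_1,\ldots,g_i) \text{ has date } r\},
\]
where $\min \emptyset = \infty$. In the language of the outline, $J_r$ is the position of the first impostor and $X_r$ is the first position holding a new arrival.

Let $\Hist_r$ be the $\sigma$-algebra generated by $g(r)$, the dates and gadget data attached to the passed sequences, and the dates of the $q$ isolated points. Given $\Hist_r$, the dates of the $h$ non-empty initial segments of $g(r)$ are independent, each conditioned to be at most $r$. Everything else that is not recorded in $\Hist_r$, including $\sigma$ and the screens, keeps its original distribution and independence.

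\begin{lemma} \label{lem:path}
For $r' > r$, both $g(r')$ and $X_{r'}$ are $\Hist_r$-measurable, whereas $X_r$ is independent of $\Hist_r$. Moreover,
\[
J_r = \min\{X_{r+1},\ldots,X_m\},
\]
and for $0 \leq i \leq h$ we have $\Prob(X_r > i) = (u_{r-1}/u_r)^i$ and $\Prob(J_r > i) = u_r^i$.
\end{lemma}

\begin{proof}
Each non-empty initial segment of $g(r')$ is either passed in round $r$, or is an initial segment of $g(r)$ and so has date at most $r$. Thus $g(r')$ and $X_{r'}$ can be read off from $\Hist_r$. The independence and the distribution of $X_r$ follow from the description above. The path $g(r-1)$ agrees with $g(r)$ before co-ordinate $X_r$ and is larger in that co-ordinate, so $J_{r-1} = \min\{X_r,J_r\}$. Since $J_m = \infty$, the remaining statements follow.
\end{proof}

Next we describe what the selector sees in round $r$. Call the round \emph{regular} if $g_i \leq H$ for all $i$. By Markov's inequality, this fails with probability at most $h/H \leq \eta$. In a regular round, let $\ell$ be the full address with $\ell_i = \sigma(\ell^{i-1}) + g_i$ for each $i$, and call
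\[
\Delta = T(\ell^1) + \ldots + T(\ell^h) + \Gamma_\ell
\]
the \emph{display}.

\begin{lemma} \label{lem:display}
In a regular round $r$, deleting the skipped nodes from $Q_q$ leaves
\[
\Delta + W_\ell + C \quad \text{if } J_r \leq h, \qquad \text{and} \qquad \Delta + C \quad \text{if } J_r = \infty.
\]
Here $C$ has at most $N_\ell$ elements, and is made up of the $q$ isolated points, nodes with passed relative addresses, and screens and gadgets with addresses before $\ell$. If $J_r \leq h$, then the only maximal elements of $Q_q$ in $\Delta + W_\ell$ are the nodes $v(\ell^i)$ with $i < J_r$.
\end{lemma}

We call $C$ the \emph{clutter}. In an irregular round we define it to be empty.

\begin{proof}
Delete the skipped nodes in the order in which the definition of the path meets them. On reaching co-ordinate $i$, we have split off $T(\ell^1),\ldots,T(\ell^{i-1})$, and are looking at $F(\ell^{i-1}) = T(c) + F(c)$, where $c = (\ell^{i-1},\sigma(\ell^{i-1}))$. If $v(c)$ is skipped, deleting it leaves
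\[
T(\hat c) + F(\hat c) + W_{e(\hat c)} + F(c).
\]
Every address used in $F(c)$ begins with $c$, so we may put $F(c)$ into $C$ and continue with $\hat c$ in place of $c$. If $v(c)$ was the last node to be skipped, then $e(\hat c) = \ell$. Otherwise $e(\hat c)$ comes before $\ell$, and we put $W_{e(\hat c)}$ into $C$ as well. This gives the decomposition, and $|C| \leq N_\ell$ by the choice of $N_\ell$. The last statement holds because $\ell^i = e(\emptyset)^i$ if and only if $i < J_r$.
\end{proof}

One particular event in round $p$ will be important. Let $G$ be the event that
\begin{itemize}
\item $h/2 < X_p \leq h$, and
\item the gadget with relative address $g(p)$ has type I, one of its free caps has date greater than $p$, and its lids and other free caps have dates at most $R$.
\end{itemize}
We denote the late cap by $y$. The event $G$ is independent of $\Hist_p$, and
\begin{equation} \label{eq:G}
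\Prob(G) = \big(e^{-\lambda\lfloor h/2 \rfloor/h} - e^{-\lambda}\big) \cdot \tfrac12 \, u_R^{2h-1} \, h(1-u_p) \geq \tfrac{\lambda}{2} \big(e^{-\lambda/2} - e^{-\lambda}\big) e^{-6\lambda}.
\end{equation}
If $X_p \leq h$, then $J_R \leq h$ and the sequence $g(p)$ is passed in round $R$. Hence
\begin{equation} \label{eq:Gmeasurable}
G \in \Hist_R \qquad \text{and} \qquad G \subset \{J_R \leq h\}.
\end{equation}

The following lemma is the heart of the proof. It says that, while a screen is exposed, the selector learns almost nothing about $\Hist_r$ and cannot find the maximal elements in the clutter.

\begin{lemma} \label{lem:blind}
There are probability distributions $\mu_1,\ldots,\mu_R$ and $\mu^*$, not depending on $q$, such that the following hold for every isomorphism-invariant function $\psi$ with values in $[0,1]$.
\begin{enumerate}[(i)]
\item If $r \leq R$, and $Z \in \Hist_r$ is contained in $\{J_r \leq h\}$, then
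\[
\Exp\big[\psi(O_r,X_r) \one_Z\big] \approx \Prob(Z) \int \psi \, d\mu_r.
\]
\item If $Z \in \Hist_p$, then
\[
\Exp\big[\psi(O_p) \one_{Z \cap G}\big] \approx \Prob(Z)\,\Prob(G) \int \psi \, d\mu^*.
\]
\item For every strategy and every $r$, the probability that $J_r \leq h$ and an element of the clutter of round $r$ is accepted in round $r$ is at most $\eta$. When $r = p$, the same holds with $G$ in place of the event $J_r \leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\Hist_r$, and suppose that round $r$ is regular. Each $\sigma(\ell^{i-1})$ is uniform on $[H]$ given the previous ones, so $\ell$ is uniform on $\prod_i (g_i + [H])$. This distribution is within $\sum_i g_i/H$ of the uniform distribution on $[H]^h$, and the expectation of that error is at most $\eta$.

Now condition on $\ell$ as well. Apart from its top node, $T(\ell^i)$ uses only addresses that begin with $(\ell^{i-1},j)$ for some $j > \ell_i$. These are not initial segments of $\ell$, and the corresponding relative addresses are not passed. Nothing has been revealed about $\Gamma_\ell$ or $W_\ell$ either. It follows that the dated posets $\Delta$, $W_\ell$ and $C$ are conditionally independent. It also follows that the distribution of the first two, with the nodes $v(\ell^1),\ldots,v(\ell^h)$ marked, depends only on $\ell$ and $r$: the marked nodes have dates conditioned to be at most $r$, and all other dates are unconditioned. Note that $X_r$ is determined by the dates of the marked nodes.

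Suppose that $J_r \leq h$. The skipped nodes have not arrived, so by Lemma~\ref{lem:display},
\[
O_r = \Delta_r + (W_\ell)_r + C_r.
\]
By Lemma~\ref{lem:screen}(i), omitting $C_r$ changes the distribution of $(O_r,X_r)$ by at most $\eta$. So (i) holds if $\mu_r$ is the distribution of $(\Delta_r + (W_\ell)_r, X_r)$ when $\ell$ is uniform on $[H]^h$. Lemma~\ref{lem:screen}(ii) gives the first statement in (iii).

For (ii), take $r = p$ and condition also on $G$. This affects only the dates of the marked nodes, the type of $\Gamma_\ell$, and the dates of its lids and caps. The free cap $y$ has not arrived, so the part of its screen that has arrived is incomparable with the rest of $O_p$. That screen is an $(N_\ell + \max|W_\ell|)$-screen. By Lemma~\ref{lem:screen}(i), we may therefore omit from $O_p$ both $C_p$ and, if it is present, $(W_\ell)_p$, at a cost of $\eta$. This is so whatever the value of $J_p$. Hence (ii) holds if $\mu^*$ is the distribution of $\Delta_p$ given $G$ when $\ell$ is uniform on $[H]^h$. Applying Lemma~\ref{lem:screen}(ii) to the same screen completes the proof of (iii).
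\end{proof}

Fix a strategy, and let $\fail_q$ be the probability that it fails on $Q_q$. For $1 \leq r \leq R$ and $i \in [h] \cup \{\infty\}$, define
\[
s_r = \int b_r(O) \, d\mu_r(O,X) \qquad \text{and} \qquad a_{r,i} = \int a_r(O) \one_{\{X = i\}} \, d\mu_r(O,X),
\]
and put $s_0 = 1$. These numbers do not depend on $q$. We think of $s_R$ as the probability that the selector is still waiting after round $R$. The next lemma shows that making it small is costly.

\begin{lemma} \label{lem:early}
For $q \in \{k,k'\}$,
\[
\fail_q \gtrsim \Big(1 - \frac{\delta}{8}\Big) \cdot \frac{2 - \delta/4 - 20 s_R/\delta}{\log k}.
\]
\end{lemma}

\begin{proof}
Let $E = \{J_R \leq h\}$, so that $\Prob(E) = 1 - e^{-3\lambda} \geq 1 - \delta/8$. By Lemma~\ref{lem:path}, for each $r \leq R$ the event $E$ belongs to $\Hist_r$, is contained in $\{J_r \leq h\}$, and is independent of $X_r$.

Take expectations of $b_r(O_r) = b_{r-1}(O_{r-1}) - a_r(O_r)$ on $E$, and of $a_r(O_r) \leq b_{r-1}(O_{r-1})$ on $E \cap \{X_r = i\}$. The latter event belongs to $\Hist_{r-1}$ if $r \geq 2$, and $b_0 = 1$. So Lemma~\ref{lem:blind}(i) gives
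\begin{equation} \label{eq:constraints}
s_r \approx s_{r-1} - \sum_i a_{r,i} \qquad \text{and} \qquad a_{r,i} \lesssim s_{r-1} \Prob(X_r = i).
\end{equation}

Suppose that round $r$ is regular, $E$ holds, $X_r = i$ and $J_r \leq i$. The nodes $v(\ell^j)$ with $j < J_r$ then have dates less than $r$. So, by Lemma~\ref{lem:display}, every maximal element of $Q_q$ of date $r$ is in the clutter. Also, for $i \leq h$, Lemma~\ref{lem:path} gives
\[
\Prob\big(E \cap \{J_r > i\}\big) = (u_r/u_R)^i \big(u_R^i - u_R^h\big) \leq u_r^i \, \Prob(E).
\]
With the convention that $u_r^\infty = 0$, parts (i) and (iii) of Lemma~\ref{lem:blind} now show that
\begin{equation} \label{eq:Phi}
\fail_q \gtrsim \Prob(E) \, \Phi, \qquad \text{where} \quad \Phi = \sum_{r=1}^R \sum_i a_{r,i} (1 - u_r^i).
\end{equation}

We bound $\Phi$ by backward induction. Let $\gamma = 20/(\delta \log k)$, set $\phi_R = \gamma$, and define
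\[
\phi_{r-1} = \phi_r - \sum_{i=1}^h \Prob(X_r = i) \big(\phi_r - 1 + u_r^i\big)^+,
\]
so that $0 < \phi_0 \leq \ldots \leq \phi_R$. By~\eqref{eq:constraints},
\[
\sum_i a_{r,i}(1 - u_r^i) + \phi_r s_r \approx \phi_r s_{r-1} - \sum_i a_{r,i}\big(\phi_r - 1 + u_r^i\big) \gtrsim \phi_{r-1} s_{r-1}.
\]
Summing over $r$, we obtain
\begin{equation} \label{eq:telescope}
\Phi + \gamma s_R \gtrsim \phi_0.
\end{equation}

It remains to estimate $\phi_0$. Since $u_1 = \frac12$ and $\gamma < \frac12$, we have $\phi_0 = \phi_1$. Let $\xi = \epsilon_{r-1}/\epsilon_r$, which is the same for all $2 \leq r \leq R$. For these $r$,
\[
\Prob(X_r = i) \leq 1 - u_{r-1}/u_r \leq (\xi - 1)\epsilon_r.
\]
The function $z \mapsto (\phi_r - 1 + e^{-z})^+$ is non-increasing and convex, equals $\phi_r$ at $0$, and vanishes for $z \geq \phi_r/(1-\gamma)$. Therefore
\[
\phi_r - \phi_{r-1} \leq (\xi - 1) \int_0^\infty \big(\phi_r - 1 + e^{-z}\big)^+ dz \leq \kappa \phi_r^2, \qquad \text{where} \quad \kappa = \frac{\xi-1}{2(1-\gamma)}.
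\]
It follows that $1/\phi_{r-1} \leq 1/\phi_r + \kappa/(1 - \kappa\gamma)$. As $k \to \infty$, we have $\xi^{R-1} = k^{1+o(1)}$ and $\xi \to 1$, so $(R-1)(\xi-1) = (1+o(1))\log k$. Hence
\[
\frac{1}{\phi_0} \leq \Big(\frac{\delta}{20} + \frac12 + o(1)\Big) \log k,
\]
and $\phi_0 \geq (2 - \delta/4)/\log k$ for large $k$. The lemma now follows from~\eqref{eq:Phi} and~\eqref{eq:telescope}.
\end{proof}

Our last lemma shows that, on $Q_k$, waiting is costly too.

\begin{lemma} \label{lem:late}
There is a constant $c_1 > 0$, depending only on $\delta$, such that $\fail_k \gtrsim c_1 s_R$.
\end{lemma}

\begin{proof}
Let $a^* = \Prob(G) \int a_p \, d\mu^*$ and $b^* = \Prob(G) \int b_p \, d\mu^*$. We have $a_p(O_p) + b_p(O_p) = b_R(O_R)$. Take expectations on $G$, using Lemma~\ref{lem:blind}(ii) on the left, and~\eqref{eq:Gmeasurable} and Lemma~\ref{lem:blind}(i) on the right. This gives
\[
a^* + b^* \approx \Prob(G) \, s_R.
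\]
By~\eqref{eq:G}, it is enough to bound $\fail_k$ below, up to $O(\eta)$, by a positive multiple of $a^*$ and by a positive multiple of $b^*$, the multiples depending only on $\delta$.

First, suppose that round $p$ is regular, $G$ holds and $J_p \leq h/2$. Then $J_p < X_p$, so as before every maximal element of date $p$ is in the clutter. By parts (ii) and (iii) of Lemma~\ref{lem:blind},
\[
\fail_k \gtrsim \Prob(J_p \leq h/2) \, a^* \geq \big(1 - e^{-\lambda/2}\big) a^*.
\]

Next, let $Z \in \Hist_p$ be the event that $J_p = \infty$ and the $k$ isolated points all have dates at most $p$. Since $h \geq \delta k/4$,
\[
\Prob(Z) = u_p^{h+k} \geq e^{-2\lambda - 8\lambda/\delta}.
\]
On $Z \cap G$, the gadget in the definition of $G$ is $\Gamma_{e(\emptyset)}$, and $y$ is the only maximal element of $Q_k$ with date greater than $p$. Let $Y$ be the event that $Z \cap G$ holds and $y$ has date $p+1$. Given $Z \cap G$ and $O_p$, this has probability
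\[
\frac{u_{p+1} - u_p}{1 - u_p} = \frac{1}{1 + e^{\lambda/h}} \geq \frac14.
\]
Hence $\Exp[b_p(O_p) \one_Y] \gtrsim \frac14 \Prob(Z) \, b^*$, by Lemma~\ref{lem:blind}(ii). On $Y$, a selector who is still waiting after round $p$ fails unless she accepts $y$. So
\begin{equation} \label{eq:reject}
\fail_k \geq \Exp\big[b_p(O_p) \one_Y\big] - w, \qquad \text{where} \quad w = \Exp\big[\alpha_{p+1}(O_{p+1},y) \one_Y\big].
\end{equation}

But accepting $y$ is dangerous. Let $Y'$ be the event that $\Gamma_{e(\emptyset)}$ has type II, that exactly one of its lids has date $m$, and that after this lid is deleted the conditions defining $Y$ are satisfied. The two types are equally likely, and there are $h+1$ choices for the lid, so
\[
\Prob(Y') = (h+1)(1 - u_{p+1}) \, \Prob(Y) \geq \tfrac{\lambda}{2} \, \Prob(Y) \geq \Prob(Y).
\]
The deleted lid has not arrived by round $p+1$, so the pair $(O_{p+1},y)$ has the same distribution given $Y'$ as given $Y$. On $Y'$, however, $y$ lies below that lid and is not maximal. Therefore $\fail_k \geq w$. Adding this to~\eqref{eq:reject} gives $\fail_k \gtrsim \frac18 \Prob(Z) \, b^*$, as required.
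\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $c = c_1\delta^2/80$, and suppose that an algorithm does not satisfy (i). Let $N$ be an upper bound for the sizes of $Q_k$ and $Q_{k'}$, and take the integer $n$ and the strategy given by Lemma~\ref{lem:rounds}. By~\eqref{eq:count}, we have $\fail_k \leq c + \eta$. Lemma~\ref{lem:late} then gives $s_R \lesssim \delta^2/80$, and so, by Lemma~\ref{lem:early},
\[
\fail_{k'} \gtrsim \Big(1 - \frac{\delta}{8}\Big) \cdot \frac{2 - \delta/2}{\log k} \geq \frac{2 - 3\delta/4}{\log k}.
\]
Choose $\eta$ sufficiently small in terms of $\delta$ and $k$. By Lemma~\ref{lem:rounds}, there is then a value $Q$ of $Q_{k'}$ such that the algorithm fails on $Q^{(n)}$ with probability at least $(2-\delta)/\log k$. By~\eqref{eq:count}, this is statement (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
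By Theorem~\ref{thm:algorithm},
\[
f\big(k,(1+\delta)k\big) \leq f(k,\infty) \leq \frac{2+o(1)}{\log k}.
\]
For any $0 < \delta' < \min\{\delta,1\}$, apply Theorem~\ref{thm:dichotomy} with $\delta'$ in place of $\delta$ and with $k' = k$. When $k$ is large we have $c > 2/\log k$, so either alternative gives a poset with between $k$ and $(1+\delta)k$ maximal elements on which the algorithm fails with probability at least $(2-\delta')/\log k$. Since $\delta'$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $c$ and $k_0$ be given by Theorem~\ref{thm:dichotomy} with $\delta = \frac12$. If alternative (i) holds for arbitrarily large $k$, take $\epsilon = c$. Otherwise, fix some $k \geq k_0$ for which it does not hold. Then (ii) holds for every $k' \geq k$, and we may take $\epsilon = 1/\log k$.
\end{proof}

\begin{thebibliography}{99}

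\bibitem{ABHHMS} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal and S.~Singla, As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet, arXiv:2611.08869 (2026).

\bibitem{ABHM} H.~Abdi, K.~Banihashem, M.~Hajiaghayi and D.~Mittal, On the strong matroid secretary conjecture and beyond, arXiv:2609.19118 (2026).

\bibitem{AKL} O.~Angel, A.~S.~Kechris and R.~Lyons, Random orderings and unique ergodicity of automorphism groups, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 2059--2095.

\bibitem{BIK} M.~Babaioff, N.~Immorlica and R.~Kleinberg, Matroids, secretary problems, and online mechanisms, \emph{Proc. 18th ACM-SIAM Symposium on Discrete Algorithms} (2007), 434--443.

\bibitem{BDLSV} K.~B\'erczi, S.~Dughmi, V.~Livanos, J.~A.~Soto and V.~Verdugo, The strong secretary conjecture is true for linear matroids, arXiv:2609.20797 (2026).

\bibitem{CMRS} Y.~S.~Chow, S.~Moriguti, H.~Robbins and S.~M.~Samuels, Optimal selection based on relative rank (the ``secretary problem''), \emph{Israel J. Math.} \textbf{2} (1964), 81--90.

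\bibitem{CKZ} A.~Cristi, Y.~Kong and J.~Zhang, The Pareto secretary problem, arXiv:2610.42101 (2026).

\bibitem{Fer} T.~S.~Ferguson, Who solved the secretary problem?, \emph{Statist. Sci.} \textbf{4} (1989), 282--296.

\bibitem{FW} R.~Freij and J.~W\"astlund, Partially ordered secretaries, \emph{Electron. Commun. Probab.} \textbf{15} (2010), 504--507.

\bibitem{GM} B.~Garrod and R.~Morris, The secretary problem on an unknown poset, \emph{Random Structures Algorithms} \textbf{43} (2013), 429--451.

\bibitem{GKMN} N.~Georgiou, M.~Kuchta, M.~Morayne and J.~Niemiec, On a universal best choice algorithm for partially ordered sets, \emph{Random Structures Algorithms} \textbf{32} (2008), 263--273.

\bibitem{GZ} S.~M.~Gusein-Zade, The problem of choice and the optimal stopping rule for a sequence of independent trials, \emph{Theory Probab. Appl.} \textbf{11} (1966), 472--476.

\bibitem{KS} A.~S.~Kechris and M.~Soki\'c, Dynamical properties of the automorphism groups of the random poset and random distributive lattice, \emph{Fund. Math.} \textbf{218} (2012), 69--94.

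\bibitem{Koz} J.~Kozik, Dynamic threshold strategy for universal best choice problem, \emph{DMTCS Proceedings, 21st International Meeting on Probabilistic, Combinatorial, and Asymptotic Methods in the Analysis of Algorithms} (2010), 439--452.

\bibitem{KLVV} R.~Kumar, S.~Lattanzi, S.~Vassilvitskii and A.~Vattani, Hiring a secretary from a poset, \emph{Proc. 12th ACM Conference on Electronic Commerce} (2011), 39--48.

\bibitem{Mor} M.~Morayne, Partial-order analogue of the secretary problem: the binary tree case, \emph{Discrete Math.} \textbf{184} (1998), 165--181.

\bibitem{Pre} J.~Preater, The best-choice problem for partially ordered objects, \emph{Oper. Res. Lett.} \textbf{25} (1999), 187--190.

\end{thebibliography}

\end{document}
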